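# Residual Density of States and Pseudogap of a Disordered d-Wave Superconductor in Two Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The density of states of a two-dimensional d-wave superconductor with Lorentzian disorder is known exactly when the hopping does not connect the two sublattices. It is then nonzero at the Fermi level. For ordinary hopping, field theory predicts instead that it vanishes. We solve the weak-disorder limit for arbitrary finite-range hopping, both for Lorentzian disorder and for dilute impurities with a continuous distribution of strengths. We prove that, on the scale of the scattering rate $\Gamma$, the density of states converges to $N_{\rm res}|E|/\sqrt{E^2+E_0^2}$, with $N_{\rm res}\propto\Gamma\ln(1/\Gamma)$. Both constants are obtained explicitly. The width $E_0$ is zero in the soluble model and is a nonzero multiple of $\Gamma$ for nearest-neighbor hopping. For Lorentzian disorder and strongly anisotropic nodes, $E_0/\Gamma\to2/\pi$.

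---

*Introduction.* Nonmagnetic impurities break pairs in a superconductor with nodes. In the self-consistent t-matrix approximation they produce a plateau in the density of states (DOS) $N(E)$ around the Fermi level [1,2]. Nersesyan et al. [3] observed that the diagrams omitted in this approximation are logarithmically singular in two dimensions, which puts the plateau in doubt.

Ziegler, Hettler and Hirschfeld (ZHH) [4] responded with an exact solution of the Lloyd type [5]. For a Lorentzian random potential of width $\gamma$ they found $N(0)\propto\gamma\ln(1/\gamma)$. They later proved positive lower bounds for other sufficiently broad distributions [6]. Both results require the electrons to hop by two lattice spacings. Altland, Simons and Zirnbauer [7] showed that this choice introduces a conservation law, which removes the model from the symmetry class CI of a generic d-wave superconductor.

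In class CI, sigma-model and weak-localization calculations predict that the plateau is suppressed at low energy, and that eventually $N(E)\propto|E|$ [7–9]. Numerical work supports this [10]. To our knowledge, however, there has been no controlled formula joining the plateau to the linear regime in a two-dimensional lattice model. It has also remained unclear whether the ZHH value of $N(0)$ has any meaning for a realistic band.

Here we answer both questions at weak disorder. For arbitrary finite-range hopping we show that

$$
N(E)\simeq N_{\rm res}\frac{|E|}{\sqrt{E^2+E_0^2}},\qquad N_{\rm res}=\frac{c_0}{\pi}\,\Gamma\ln\frac1\Gamma,\qquad E_0=\theta\kappa\Gamma \tag{1}
$$

at energies of the order of the scattering rate $\Gamma$. The numbers $c_0$ and $\kappa$ are determined by the nodes of the clean system. The factor $\theta$ is $1$ for Lorentzian disorder and $1/2$ for dilute impurities. The ZHH model is the case $\kappa=0$.

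The physical ingredients are the single-impurity resonance [11] and its splitting by other impurities [12]. The estimates use averaging over one or two site potentials, as in the theory of Anderson localization [13]. All multiple-scattering terms are bounded, and no replicas or continuum approximation are used.

*Density of states.* On the infinite square lattice we consider

$$
H=H_0+V,\qquad H_0=\xi\sigma_3+\Delta\sigma_1,\qquad V_x=v_x\sigma_3 . \tag{2}
$$

The dispersion $\xi(k)$ and the gap $\Delta(k)$ are real, even trigonometric polynomials. We write $\omega^2=\xi^2+\Delta^2$ and $\int_k=\int d^2k/(2\pi)^2$, and make two assumptions.

(i) The functions $\xi$ and $\Delta$ have common zeros, and the Jacobian matrix $\partial(\xi,\Delta)/\partial k$ is invertible at each of them. These nodes then form distinct pairs $\pm K_s$. We denote the Jacobian at $K_s$ by $W_s$, and put $J_s=|\det W_s|$ and $c_0=\sum_s1/(\pi J_s)$.

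(ii) $\int_k\Delta/\omega^2=0$. This holds by symmetry for $d_{x^2-y^2}$ pairing on a tetragonal band, and for both order parameters with nodes in Ref. [4].

Let $\alpha_0=\int_k\xi/\omega^2$. A single impurity is resonant at the Fermi level when $w=1/v$ equals $-\alpha_0$. We take the $v_x$ independent and identically distributed, and describe them by the density $f(w)$ of the inverse potential. Two types of disorder are treated.

- **Lorentzian disorder** of half-width $\gamma$. Here $f(w)=(\gamma/\pi)/(1+\gamma^2w^2)$. We set $\Gamma=\gamma$ and $\theta=1$.
- **Dilute impurities** of concentration $n$. Here $v_x=0$ with probability $1-n$, and $f=nq$. The fixed probability density $q$ is bounded, and is positive and Hölder continuous near $-\alpha_0$. We set $\Gamma=\pi nq(-\alpha_0)$ and $\theta=1/2$.

The second type includes any box distribution of strengths with $-1/\alpha_0$ in its interior. In both cases $f\le C\Gamma$ and $\int f\le1$.

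Let $G(z)=(H-z)^{-1}$, and let $\langle\cdots\rangle$ denote the disorder average. The DOS is the measure defined by $\frac12{\rm tr}\langle G_{00}(z)\rangle=\int N(E)\,dE/(E-z)$. The precise meaning of Eq. (1) is that

$$
\lim_{\Gamma\to0}\int h(u)\frac{N(\Gamma u)}{N_{\rm res}}\,du=\int h(u)\frac{|u|}{\sqrt{u^2+\theta^2\kappa^2}}\,du \tag{3}
$$

for every continuous $h$ with $u^2h(u)\to0$ at infinity. The constant $\kappa$ is given in Eq. (8).

To prove this we fix $y>0$ and calculate $\langle G_{00}(iy\Gamma)\rangle$. We abbreviate

$$
L=\ln(1/\Gamma),\qquad R=\Gamma^{-1}L^{-6},\qquad \eta'=\Gamma L^{12}.
$$

Unless stated otherwise, $z=i\eta$ with $y\Gamma\le\eta\le\eta'$, and $\Gamma$ is small. Constants $C$ depend only on $\xi,\Delta,q$ and $y$. The operator norm of a $2\times2$ matrix is written $|\cdot|$.

*Clean propagator.* The kernel of $G_0=(H_0-i\eta)^{-1}$ is

$$
g(x)=g(-x)=\int_ke^{ik\cdot x}\,\frac{i\eta+\xi\sigma_3+\Delta\sigma_1}{\omega^2+\eta^2}.
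$$

At $\eta=0$ we write it as $g_0(x)=\alpha(x)\sigma_3+\beta(x)\sigma_1$, with $\alpha$ and $\beta$ real.

Near a node $K$, the $m$th derivatives of the fraction are $O((|k-K|+\eta)^{-1-m})$. After three integrations by parts, a smooth dyadic shell of radius $\rho\ge\eta$ contributes at most $C\rho(1+\rho|x|)^{-3}$. The central disk obeys the same bound with $\rho=\eta$. Summing the shells gives

$$
|g(x)|\le C(1+|x|)^{-1}(1+\eta|x|)^{-2}. \tag{4}
$$

Together with Parseval's identity, this yields

$$
\sum_x|g|\le\frac C\eta,\qquad\sum_{|x|>R}|g|^2\le C\ln L,\qquad \sum_x|g|^2=\int_k\frac1{\omega^2+\eta^2}=c_0L+O(\ln L). \tag{5}
$$

Subtracting the integrands at $\eta$ and at $0$, and using (ii), we also find

$$
|g(x)-g_0(x)|\le C\eta L,\qquad g(0)=\alpha_0\sigma_3+ic_0\eta L+O(\eta\ln L). \tag{6}
$$

The function $\alpha+i\beta$ is the Fourier transform of $1/(\xi-i\Delta)$. We linearize the denominator at each node. The remainder has $m$th derivatives $O(|k-K|^{-m})$, so by the shell estimate its transform is $O(|x|^{-2})$. The linearized terms can be transformed explicitly, with the result

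$$
\alpha+i\beta=-\sum_s\sin(K_s\cdot x)A_s(x)+O(|x|^{-2}),\qquad A_s(x)=\frac1{\pi J_s(X_1-iX_2)}, \tag{7}
$$

where $X=(W_s^T)^{-1}x$. We now define

$$
\kappa=\frac1{c_0}\int_0^{2\pi}d\varphi\;\overline{\Big|\,{\rm Im}\Big(\sum_s\sin\vartheta_s\,A_s(\hat e_\varphi)\Big)^2\Big|}. \tag{8}
$$

Here $\hat e_\varphi$ is the unit vector in direction $\varphi$. The bar denotes the average of the phases $\vartheta_s=K_s\cdot x$ over the lattice, that is, the Haar average over the closed subgroup of the torus which they generate.

Changing variables to the polar angle of $X$ gives $\int|A_s|^2d\varphi=2/(\pi J_s)$ and $\int A_s^2\,d\varphi=0$. Since $\overline{\sin\vartheta_s\sin\vartheta_{s'}}=\delta_{ss'}/2$, it follows that $0\le\kappa\le1$. Moreover $2\alpha\beta={\rm Im}(\alpha+i\beta)^2$, so for $1\le r\le R$

$$
\sum_{r<|x|\le R}|2\alpha\beta|=\kappa c_0\ln\frac Rr+o(L),\qquad\sum_{r<|x|\le R}2\alpha\beta=o(L). \tag{9}
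$$

To verify Eq. (9), insert Eq. (7) and approximate the coefficient of $|x|^{-2}$ uniformly by trigonometric polynomials in $\varphi$ and the $\vartheta_s$. Terms that oscillate on the lattice have bounded sums, by summation by parts. The others give the stated averages.

*One impurity in a disordered background.* We allow the potential to be switched off outside an arbitrary nonrandom set $\Lambda$ of sites. All estimates will be uniform in $\Lambda$. Let $G^{(j)}$ be the Green function with $v_j$ set to zero. The cavity field $m_j=G^{(j)}_{jj}$ is independent of $v_j$.

The Hamiltonian is real and symmetric, and it anticommutes with $\sigma_2$. Hence $m_j^T=m_j$ and $\sigma_2m_j\sigma_2=-m_j^\dagger$, which forces

$$
m_j=i\varepsilon+a\sigma_3+b\sigma_1,\qquad \varepsilon,a,b\ \text{real}. \tag{10}
$$

For a unit vector $\delta$ supported at $j$ we have $\varepsilon=\eta\|G^{(j)}\delta\|^2$. We also have $1=((H_0+i\eta)\delta,G^{(j)}\delta)\le C\|G^{(j)}\delta\|$. Thus $\varepsilon\ge\eta/C$ in every configuration.

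With $\lambda=\sqrt{\varepsilon^2+b^2}$, the t-matrix of site $j$ in its background is

$$
t_j=(w_j\sigma_3+m_j)^{-1}=\frac{(w_j+a)\sigma_3+b\sigma_1-i\varepsilon}{(w_j+a)^2+\lambda^2}, \tag{11}
$$

and $t_j=0$ if $v_j=0$. The resolvent identity gives

$$
V_jG_{jx}=t_jG^{(j)}_{jx},\qquad G_{xj}V_j=G^{(j)}_{xj}t_j. \tag{12}
$$

Let $\langle\cdots\rangle_j$ denote the average over $v_j$ alone. Since $|t_j|=[(w_j+a)^2+\lambda^2]^{-1/2}$ and $f\le C\Gamma$,

$$
\langle|t_j|\rangle_j\le C\Gamma L,\qquad\langle|t_j|^2\rangle_j\le C\Gamma/\eta. \tag{13}
$$

In the first bound, the region $|w_j+a|>1/\Gamma$ contributes at most $\Gamma$ because $\int f\le1$.

For $j\in\Lambda$ the mean t-matrix is

$$
\tau(m_j)\equiv\langle t_j\rangle_j=\sigma_3\,{\rm Re}\,s(\zeta)+\frac{i\varepsilon-b\sigma_1}{\lambda}\,{\rm Im}\,s(\zeta),\qquad s(\zeta)=\int\frac{f(w)\,dw}{w+\zeta}, \tag{14}
$$

where $\zeta=a+i\lambda$. Note that $|\tau|=|s(\zeta)|$ and $|\zeta-\alpha_0|=|m_j-\alpha_0\sigma_3|$.

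For $\zeta$ in a fixed neighborhood of $\alpha_0$ in the upper half plane, $|s|\le C\Gamma$. Furthermore ${\rm Im}\,s/\Gamma\to-1$ as $\zeta\to\alpha_0$ and $\Gamma\to0$. For Lorentzian disorder both facts follow from $s=-i\gamma/(1-i\gamma\zeta)$. For dilute impurities they follow from the Plemelj formula and the Hölder continuity of $q$.

*Bounds on multiple scattering.* By Eq. (12), the Dyson equation reads

$$
G_{xx'}-g(x-x')=-\sum_jg(x-j)\,t_j\,G^{(j)}_{jx'}. \tag{15}
$$

Define

$$
S=\sup_{\Lambda,x'}\sum_x\langle|G_{xx'}|^2\rangle,\qquad M(x)=\sup_{\Lambda,x'}\langle|G_{x'+x,x'}|\rangle .
$$

Both are finite because $\|G\|\le1/\eta$.

We first estimate $S$. By Eq. (12), $G^{(j)}_{jx'}=(1+m_jV_j)G_{jx'}$, and more generally $(G^{(j)}\phi)_j=(1+m_jV_j)(G\phi)_j$ for any vector $\phi$. The prefactor has norm at most 2 on the event $|v_j|\le\eta$. This event is independent of $G^{(j)}$ and has probability at least $1/C$. For nonrandom $\phi$ we therefore have

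$$
\langle|(G^{(j)}\phi)_j|^2\rangle\le C\langle|(G\phi)_j|^2\rangle. \tag{16}
$$

Now average the norm of each term in Eq. (15) over $v_j$ first. Equations (5), (13), (16) and the Cauchy–Schwarz inequality bound the mean norm of the right-hand side by $C\Gamma L^{3/2}S^{1/2}$. The Ward identity $\eta\sum_xG_{xx'}^\dagger G_{xx'}={\rm Im}\,G_{x'x'}$ then gives

$$
\eta S\le C\eta L+C\Gamma L^{3/2}S^{1/2}.
$$

Hence $S\le CL^3$, and

$$
\langle|G_{xx'}-g(x-x')|\rangle\le C\Gamma L^3. \tag{17}
$$

This holds for every $\Lambda$, so it applies to $m_j$ as well. By Eq. (6) and Markov's inequality, $\zeta$ leaves the neighborhood of $\alpha_0$ with probability at most $C(\Gamma L^3+\eta L)$. On that event we use $|\tau|\le C\Gamma L$, and obtain

$$
\langle|\tau(m_j)|^2\rangle\le C\Gamma^2. \tag{18}
$$

Equation (15) also implies $M\le|g|+C\Gamma L\,|g|*M$, where $*$ denotes convolution. At $\eta=\eta'$ we have $C\Gamma L\sum|g|\le1/2$, so this inequality can be iterated. Combining this with Eq. (17),

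$$
M(x)\le|g(x)|+C\Gamma L^3,\qquad\text{and}\qquad\sum_xM(x)\le C/\eta'\ \text{ at }\eta=\eta'. \tag{19}
$$

Next we introduce the T-matrix of the whole system,

$$
T(z)=(H_0-z)-(H_0-z)G(z)(H_0-z).
$$

It is a bounded operator, with $G=G_0-G_0TG_0$ and $T_{jl}=V_j\delta_{jl}-V_jG_{jl}V_l$. Equation (12) gives $T_{jj}=t_j$. For $j\ne l$ it gives $T_{jl}=-t_jG^{(j,l)}_{jl}t_l^{(j)}$, where the superscripts list the potentials set to zero. Averaging over $v_j$ and then over $v_l$, we find

$$
\langle|T_{jl}|\rangle\le C\Gamma^2L^2M(j-l),\qquad j\ne l. \tag{20}
$$

We need one estimate with no logarithmic loss. Let $e$ be a nonrandom square-summable vector, and put $\phi=(H_0-z)e$ and $\psi=G\phi$. Then $Te=V\psi$ and $e=\psi+G_0Te$. Since $(\psi,V\psi)$ is real,

$$
-{\rm Im}\,(e,Te)={\rm Im}\,z\;\|\psi-e\|^2. \tag{21}
$$

For $j\in\Lambda$ we have $\langle(Te)_j\rangle=\langle\tau(m_j)(G^{(j)}\phi)_j\rangle$, and the other components vanish. Put $Y^2=\langle\|\psi-e\|^2\rangle$. Equations (16) and (18) give $\|\langle T\rangle e\|\le C\Gamma(\|e\|+Y)$.

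The average of Eq. (21) now gives $\eta Y^2\le C\Gamma\|e\|(\|e\|+Y)$. Since $\eta\ge y\Gamma$, this implies $Y\le C\|e\|$. We conclude that

$$
\|\langle T(i\eta)\rangle\|\le C\Gamma. \tag{22}
$$

*Reduction to single scattering.* From now on $G$, $g$ and $t_j$ refer to $\eta=y\Gamma$. We split the exact expression

$$
G_{00}-g(0)=-\sum_{j,l}g(j)T_{jl}\,g(l)
$$

into three parts.

The first part consists of the terms with $j\ne l$ and at least one site in the disk $|x|\le R$. We use Eqs. (19) and (20), together with $\sum_{|j|\le R}|g(j)|\le CR$ and Eq. (5). The mean norm of this part is at most

$$
C\Gamma^2L^2R\,(L+L^3)\le C\Gamma/L .
$$

The second part consists of the terms with $j=l$ inside the disk. Here we may replace $g$ by $g_0$. By Eqs. (6) and (13), the mean error is at most $C\Gamma^2L^2R=o(\Gamma)$.

The third part has both sites outside the disk. Its matrix elements have the form $(e',Te)$, where $e$ and $e'$ are columns of $g$ and $g^\dagger$ restricted to $|x|>R$. These nonrandom vectors obey

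$$
\|e\|^2+\|e'\|^2\le C\ln L,\qquad\sum_j|e_j|^2|e_j'|^2\le CR^{-2}.
$$

We hold them fixed and move the frequency in $T$ from $y\Gamma$ to $\eta'$.

By Eq. (21), $-(e,T(z)e)$ is analytic in the upper half plane and has nonnegative imaginary part. The Schwarz–Pick lemma bounds its derivative by its imaginary part divided by ${\rm Im}\,z$. The mean of that imaginary part is controlled by Eq. (22). Integrating along the imaginary axis and using polarization, we obtain

$$
\big\langle|(e',[T(iy\Gamma)-T(i\eta')]e)|\big\rangle\le C\Gamma(\|e\|^2+\|e'\|^2)\ln\frac{\eta'}{y\Gamma}\le C\Gamma\ln^2L. \tag{23}
$$

It remains to estimate $(e',T(i\eta')e)$. In this paragraph and the next, all propagators and t-matrices are taken at $\eta'$. By Eqs. (19) and (20), the off-diagonal terms have mean modulus at most $C\Gamma^2L^2\ln L/\eta'=o(\Gamma)$. In the diagonal terms we replace $t_j$ by $t_j^0=(w_j\sigma_3+g(0))^{-1}$. Since $|t_j-t_j^0|\le|t_j|\,|m_j-g(0)|\,|t_j^0|$, Eqs. (13) and (17) bound the total mean error by $C(\Gamma/\eta')\Gamma L^3\ln L=o(\Gamma)$.

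The remaining sum $\sum_j(e_j',t_j^0e_j)$ has independent terms. Its mean is $O(\Gamma\ln L)$, because $|\tau(g(0))|\le C\Gamma$. Its variance is at most $C(\Gamma/\eta')R^{-2}=C\Gamma^2$.

Collecting the three parts, we have shown that at $\eta=y\Gamma$, uniformly in $\Lambda$,

$$
\Big\langle\Big|G_{00}-g(0)+\sum_{|j|\le R}g_0(j)\,t_j\,g_0(j)\Big|\Big\rangle\le C\Gamma\ln^2L. \tag{24}
$$

The error is $o(\Gamma L)$. The $t_j$ in this formula still contain the full cavity fields.

*Distribution of the cavity field.* We apply Eq. (24) with $\Lambda$ equal to the lattice minus the origin. Then $G_{00}$ is the cavity field $m_0$ of the fully disordered system.

With probability at least $1-CR^2\Gamma^2L^6=1-CL^{-6}$, every site of the disk has $|w_j+\alpha_0|\ge\Gamma L^6$. On this event we compare $t_j$ with $\hat t_j\sigma_3$, where $\hat t_j=1/(w_j+\alpha_0)$. Their difference is $-t_j(m_j-\alpha_0\sigma_3)\sigma_3\hat t_j$. By Eqs. (6), (13) and (17), its mean norm on the event is at most

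$$
C\,\Gamma L\cdot\frac{\Gamma L^3}{\Gamma L^6}=C\Gamma L^{-2}.
$$

The weights $|g_0(j)|^2$ sum to $O(L)$, so the total error is negligible. Therefore

$$
m_0=g(0)-\sum_{0<|j|\le R}\hat t_j\left[(\alpha^2-\beta^2)(j)\,\sigma_3+2(\alpha\beta)(j)\,\sigma_1\right]+o(\Gamma L) \tag{25}
$$

in probability.

The sum does not contribute to $\varepsilon$, so $\varepsilon/(c_0\Gamma L)\to y$. To leading order, the anomalous part $b$ is a sum of independent variables with $1/t^2$ tails. Such sums have Lorentzian limits, as is familiar from dipolar broadening in dilute magnets [14]. We now determine the width.

For Lorentzian disorder, $\hat t_j$ is itself Lorentzian. Its center is $O(\gamma^2)$ and its half-width is $\gamma/(1+\gamma^2\alpha_0^2)$. Half-widths add, so by Eq. (9) the sum $\sum2\alpha\beta\,\hat t_j$ is Lorentzian with center $O(\gamma^2L)$ and half-width $\gamma[\kappa c_0L+o(L)]$.

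For dilute impurities, put $r=\Gamma^{-1/2}L^{-1/4}$. The disk of radius $r$ contains no impurity with probability $1-O(L^{-1/2})$, so it may be omitted. As $p\to0$,

$$
\langle e^{ip\hat t}\rangle-1=n\int q(\delta-\alpha_0)\,(e^{ip/\delta}-1)\,d\delta=-\Gamma|p|+iD\Gamma p+o(\Gamma|p|),
$$

uniformly in $n$, with a real constant $D$. The real part follows from $\int(1-\cos t)\,t^{-2}dt=\pi$ and dominated convergence. The imaginary part follows on pairing $\delta$ with $-\delta$ and using Hölder continuity.

In the characteristic function of $b/(c_0\Gamma L)$ at argument $\nu$, site $j$ enters with $p_j=-2\nu(\alpha\beta)(j)/(c_0\Gamma L)$. This is $O(L^{-1/2})$ for $|j|>r$. We multiply the single-site factors and use Eq. (9) with $\ln(R/r)=L/2+O(\ln L)$. The term containing $D$ drops out, and the product tends to $e^{-\kappa|\nu|/2}$.

For both types of disorder we have thus proved the convergence in distribution

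$$
\frac{(\varepsilon,b)}{c_0\Gamma L}\longrightarrow(y,B),\qquad\langle e^{i\nu B}\rangle=e^{-\theta\kappa|\nu|}. \tag{26}
$$

*Scaling form of the density of states.* We now average Eq. (24), with disorder on the whole lattice. By translation invariance, $\langle t_j\rangle=\langle\tau(m_0)\rangle$. Also ${\rm tr}(g_0t_jg_0)=(\alpha^2+\beta^2)\,{\rm tr}\,t_j$. Equations (5) and (6) give $\sum_{|j|\le R}(\alpha^2+\beta^2)=c_0L+O(\ln L)$.

From Eq. (14), $\frac12{\rm tr}\,\tau=i(\varepsilon/\lambda)\,{\rm Im}\,s(\zeta)$. Here ${\rm Im}\,s/\Gamma\to-1$ in probability, by Eq. (17). The limit of $\varepsilon/\lambda$ is given by Eq. (26). Equation (18) supplies the uniform integrability needed to take the mean. We arrive at

$$
\tfrac12{\rm tr}\langle G_{00}(iy\Gamma)\rangle=ic_0\Gamma L\,[\,y+\Phi(y)+o(1)\,], \tag{27}
$$

with

$$
\Phi(y)=\Big\langle\frac y{\sqrt{y^2+B^2}}\Big\rangle=\frac1\pi\int_0^\pi\Big\langle\frac{y}{y+iB\cos\chi}\Big\rangle d\chi=\frac1\pi\int_0^\pi\frac{y\,d\chi}{y+\theta\kappa|\cos\chi|}. \tag{28}
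$$

To continue to real energies, consider

$$
F_\Gamma(Z)=\frac{{\rm tr}\langle G_{00}(\Gamma Z)\rangle}{2c_0\Gamma L}=\frac1\pi\int\frac{N(\Gamma u)}{N_{\rm res}}\frac{du}{u-Z}.
$$

These functions map the upper half plane into itself, and they converge at every point $Z=iy$. By Vitali's theorem they converge locally uniformly, to

$$
F(Z)=Z+\frac1\pi\int_0^\pi\frac{iZ\,d\chi}{Z+i\theta\kappa|\cos\chi|}. \tag{29}
$$

By the continuity theorem for Stieltjes transforms, the measures $N(\Gamma u)\,du/N_{\rm res}$ converge on continuous test functions of compact support. Since $F(Z)-Z$ is bounded, the limiting measure has no singular part. Its density is

$$
{\rm Im}\,F(u+i0)=\frac1\pi\int_0^\pi\frac{u^2\,d\chi}{u^2+\theta^2\kappa^2\cos^2\chi}=\frac{|u|}{\sqrt{u^2+\theta^2\kappa^2}}.
$$

Finally, ${\rm Im}\,F_\Gamma(i)$ is bounded, which extends the convergence to all continuous $h=o(u^{-2})$. This completes the proof of Eq. (3).

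*Hopping within a sublattice.* In the ZHH model, $\xi$ is even and $\Delta$ is odd under $k\to k+(\pi,\pi)$. Then $\alpha$ is supported on even sites and $\beta$ on odd sites. Hence $\alpha\beta=0$, and Eq. (9) gives $\kappa=0$. The limiting DOS is the constant $N_{\rm res}$. For Lorentzian disorder this reproduces the leading behavior of the exact solution. For dilute impurities it determines the plateau in a case where no Lloyd solution is available.

In this model we also obtain a pointwise statement. Let the potential be the sum of dilute impurities with rate $\Gamma$ and an independent Lorentzian of width $\gamma$. The Hamiltonian commutes with $(-1)^{x_1+x_2}\sigma_3$, and each eigenspace of this operator has one state per site. As in Ref. [4], the Lorentzian average therefore replaces $z$ by $z+i\gamma$, whatever the remaining potential. For $\kappa=0$, Eq. (29) reads $F(Z)=Z+i$. At any fixed ratio $\gamma/\Gamma>0$ it follows that

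$$
N(E)=\frac{c_0}\pi(\gamma+\Gamma)\ln\frac1\Gamma\;[1+o(1)], \tag{30}
$$

uniformly for $|E|\le C\Gamma$, including $E=0$. This extends the ZHH formula for $N(0)$ to a model in which the impurity concentration appears explicitly.

*Nearest-neighbor hopping.* Now take $\xi=-2t(\cos k_1+\cos k_2)-\mu$ with $|\mu|<4t$, and $\Delta\propto\cos k_1-\cos k_2$. The argument applies equally to any tetragonal band with four nodes $(\pm k_0,\pm k_0)$, $0<k_0<\pi$.

Let $v_F$ and $v_\Delta$ be the Fermi and gap velocities at the nodes, and put $x_\pm=(x_1\pm x_2)/\sqrt2$. Up to a common sign and complex conjugation, neither of which affects $\kappa$,

$$
c_0=\frac2{\pi v_Fv_\Delta},\qquad A_\pm(x)=\frac1{\pi(v_\Delta x_\pm-iv_Fx_\mp)}. \tag{31}
$$

The phase point $(\vartheta_+,\vartheta_-)=(k_0,k_0)$ occurs in the average (8). In the direction $x_-=0$, the integrand at this point equals $2\sin^2k_0/(\pi^2v_Fv_\Delta)$, which is positive. The integrand is continuous and the Haar measure has full support. Hence $\kappa>0$ at every filling and every anisotropy.

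For $v_F\gg v_\Delta$ the two pairs of nodes decouple. The integrand of Eq. (8) differs from $\sum_\pm\sin^2\vartheta_\pm|{\rm Im}A_\pm^2|$ by at most $4|A_+A_-|$. The angular integral of this error is $O(v_F^{-2}\ln(v_F/v_\Delta))$. For each pair separately, the ratio $|{\rm Im}A^2|/|A|^2$ is the modulus of the sine of twice the polar angle of $X$, and its mean is $2/\pi$. Therefore

$$
\kappa=\frac2\pi+O\Big(\frac{v_\Delta}{v_F}\ln\frac{v_F}{v_\Delta}\Big). \tag{32}
$$

In this limit the pseudogap has width $E_0=2\gamma/\pi$ for Lorentzian disorder and $E_0=\Gamma/\pi$ for dilute impurities.

*Discussion and comparison with earlier work.* Equation (1) has a simple interpretation. By Eq. (11), an impurity with detuning $\delta$ from resonance has levels at $c_0LE=\pm\sqrt{\delta^2+b^2}$. If $b=0$, a smooth distribution of $\delta$ gives a flat band. The other impurities, however, induce an on-site anomalous amplitude $b$, which repels the levels from zero. The conservation law of the ZHH model forbids $b$ in every configuration. For nearest-neighbor hopping, $b$ is Lorentzian and receives equal contributions from each decade of distance. Lorentzian disorder contributes at all distances up to $1/\Gamma$, and dilute impurities only beyond $\Gamma^{-1/2}$. This is the origin of $\theta$.

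The t-matrix approximation [2] replaces the cavity field by a nonrandom matrix with $b=0$. It thereby replaces $\Phi$ by $1$. Equation (27) shows that this is correct to leading order at $E\sim\Gamma$ if and only if $\kappa=0$. For a realistic band, the ZHH value survives as the height of the plateau at $|E|\gg E_0$. For $|E|\ll E_0$ the scaling function is linear, as predicted for class CI [7,8]. Its slope exceeds the clean slope $c_0/2$ by the factor $2L/(\pi\theta\kappa)$.

The mechanism differs from weak localization. There the relative suppression of the plateau is proportional to $v_\Delta/v_F$, and the linear regime is exponentially narrow in $v_F/v_\Delta$ [8–10]. Here $E_0/\Gamma$ remains finite when the anisotropy is made large after the limit $\Gamma\to0$. The suppression is directly visible in the quasiparticle specific heat. By Eq. (3), at temperature $\Theta$ with $\Theta/\Gamma$ fixed, its ratio to the value for a constant DOS $N_{\rm res}$ tends to

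$$
\frac3{\pi^2}\int_{-\infty}^\infty\frac{u^2\,du}{4\cosh^2(u/2)}\;\frac{|u|\Theta}{\sqrt{u^2\Theta^2+E_0^2}} .
$$

The result has definite limits. Equation (3) resolves energies to any fixed fraction of $\Gamma$. Apart from Eq. (30), it does not determine the DOS exactly at $E=0$ for fixed disorder. Our error terms are small only in inverse powers of $\ln(1/\Gamma)$, or more slowly, so the approach to the limit may be slow. The order parameter is taken to be uniform. Weak Gaussian disorder and identical unitary scatterers [15] are not covered.

*Conclusions.* We have obtained the exact weak-disorder scaling form of the DOS of a two-dimensional d-wave superconductor with arbitrary finite-range hopping. It holds for Lorentzian disorder and for dilute impurities whose strengths are continuously distributed through the resonance. The residual DOS of the soluble model gives the plateau height in all these cases. For nearest-neighbor hopping the plateau is interrupted by a linear pseudogap, whose shape and width are given by Eqs. (1) and (8).
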